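\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Kur}{\mathrm{Kur}}
\newcommand{\Gys}{\mathrm{Gys}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\PShv}{\mathrm{PShv}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\LMod}{\mathrm{LMod}}
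\newcommand{\Th}{\mathrm{Th}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\quot}{/\!\!/}
\newcommand{\colim}{\operatorname*{colim}}

\title[A coherent equivariant Pontryagin-Thom isomorphism]{A homotopy coherent Pontryagin-Thom isomorphism for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blakey and Keenan lifted the Pontryagin-Thom isomorphism to $\bbE_\infty$-rings, and described modules over a Thom spectrum as sheaves with transfers on smooth manifolds. We prove results of this form for every compact Lie group $G$. Homotopy invariant sheaves with framed transfers on $G$-manifolds turn out to be genuine $G$-spectra. Under this equivalence, stable geometric cobordism and the Thom spectrum agree as symmetric monoidal functors of an arbitrary equivariant structure.
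\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thom identified cobordism groups with the homotopy groups of Thom spectra \cite{Thom}. Quillen then characterized cobordism as the initial cohomology theory on manifolds with Gysin maps \cite{Quillen}. Both sides of Thom's isomorphism are rings, and it is natural to ask whether they agree as structured rings. Laures and McClure proved this for oriented topological cobordism \cite{LM}. For smooth manifolds, Hedenlund and Oldervoll gave an $\bbE_1$-comparison \cite{HO}. Blakey and Keenan gave an $\bbE_\infty$-comparison for each map of grouplike $\bbE_\infty$-monoids $B\to\mathrm{BO}$, together with a coherent form of Quillen's theorem \cite[Theorems 1.1--1.3]{BK}.

When a compact Lie group acts, transversality fails, and so does Thom's theorem. For instance, the Thom spectra of tom Dieck \cite{tD} contain Euler classes in negative degrees, which no manifold represents. Br\"ocker and Hook repaired the theorem on homotopy groups by stabilizing with respect to representations \cite{BH}. In current language, one replaces manifolds by global Kuranishi charts. We show that this repair is homotopy coherent, multiplicative, and valid for all structures at once.

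\subsection{Main results}
Fix a compact Lie group $G$. Let $\Spc^G$ and $\Sp^G$ be the $\infty$-categories of $G$-spaces and genuine $G$-spectra. Let $K$ be the $G$-space classifying virtual real $G$-vector bundles, so that $K=\Omega^\infty\mathrm{ko}$ if $G$ is trivial. A \emph{structure} is any map of $G$-spaces $\varphi:B\to K$. It has a Thom spectrum $\rmM\varphi\in\Sp^G$. For a $G$-manifold $X$ and $\xi:X\to K$, we write $X^\xi$ for $\rmM\xi$.

A \emph{$\varphi$-structured chart} over $(X;\xi)$ consists of the following equivariant data:
\begin{enumerate}
\item a submersion $p:U\to X$, with a connection and with vertical tangent bundle $T_p$;
\item a smooth map $s:U\to V$ to a representation, such that $s^{-1}(0)$ is proper over $X$;
\item a map $b:U\to B$ and a homotopy $T_p-V+\varphi b\simeq p^*\xi$ of maps $U\to K$.
\end{enumerate}
Take the geometric realization of the simplicial space of charts over $X\times\Delta^\bullet$, and then the colimit along the stabilizations $(U,s)\mapsto(U\times W,s\times\id_W)$. The result is the \emph{stable geometric cobordism space} $\Omega_\varphi(X;\xi)$.

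We build a symmetric monoidal $\infty$-category $\Cor$ of framed correspondences between $G$-manifolds with supports. A \emph{Gysin sheaf} is a homotopy invariant sheaf on $\Cor$ for which integration along a representation is invertible (Definition~\ref{def:gys}). No spectrum enters these definitions.

\begin{thm}\label{thm:A}
The $\infty$-category $\Gys$ of Gysin sheaves is stable and presentably symmetric monoidal. There is a symmetric monoidal equivalence
\begin{equation}
\Phi:\Sp^G\xrightarrow{\sim}\Gys
\end{equation}
which sends $X^\xi$ to the Gysin sheaf represented by $(X;\xi)$.
\end{thm}

Each structure determines a Gysin sheaf $\Bord_\varphi$, and the Cartesian product of manifolds makes $\varphi\mapsto\Bord_\varphi$ lax symmetric monoidal. We identify $\Gys$ with $\Sp^G$ using $\Phi$.

\begin{thm}\label{thm:B}
There is an equivalence
\begin{equation}
\PT_\varphi:\Bord_\varphi\xrightarrow{\sim}\rmM\varphi
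\end{equation}
of symmetric monoidal functors $\Spc^G_{/K}\to\Sp^G$, with the following properties.
\begin{enumerate}
\item If $X$ is the interior of a compact $G$-manifold with boundary, then
\begin{equation}
\Omega_\varphi(X;\xi)\simeq\Bord_\varphi(X;\xi)\simeq\Map_{\Sp^G}(X^\xi,\rmM\varphi).
\end{equation}
\item If $X$ is compact and $\xi$ is a virtual representation, this equivalence sends a chart to its Pontryagin-Thom collapse.
\item If $\varphi$ is a map of $\mathcal O$-algebras for an $\infty$-operad $\mathcal O$, then $\PT_\varphi$ is an equivalence of $\mathcal O$-algebras in $\Sp^G$.
\end{enumerate}
\end{thm}

If $\varphi$ is multiplicative, then $\varphi$-structured correspondences compose, and there is an $\infty$-category $\Gys_\varphi$ of Gysin sheaves with $\varphi$-structured transfers. There is also an $\infty$-category $\Kur_\varphi$ whose objects are the pairs $(X;\xi)$ and whose mapping spaces are cobordism spaces of charts equipped with a map to the target.

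\begin{thm}\label{thm:C}
Let $\varphi$ be a map of $\bbE_n$-monoids, not necessarily grouplike, with $1\le n\le\infty$.
\begin{enumerate}
\item There is an $\bbE_{n-1}$-monoidal equivalence $\Gys_\varphi\simeq\LMod_{\rmM\varphi}(\Sp^G)$. The underlying Gysin sheaf of the free module of rank one is $\Bord_\varphi$.
\item If $n=\infty$, these are symmetric monoidally equivalent to the $\infty$-category $\Shv(\Kur_\varphi)$ of presheaves on $\Kur_\varphi$ which satisfy descent for invariant open covers.
\end{enumerate}
\end{thm}

Suppose $G$ is trivial. A closed manifold with a normal $\varphi$-structure is a chart over a point with $V=0$, so $\PT_\varphi$ induces the classical isomorphism on homotopy groups. If $\varphi$ is a map of grouplike $\bbE_\infty$-monoids, inversion exchanges normal and tangential structures. For $\varphi:B\to\mathrm{BO}$ we thus recover the $\bbE_\infty$-comparison and the description of $\rmM\varphi$-modules in \cite{BK}, with a different category of correspondences.

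\subsection{Other flavors of cobordism}
The theorems apply to tom Dieck's $\mathrm{MO}_G$ and $\mathrm{MU}_G$ and to their periodic forms. They also apply to structures which are excluded in \cite{BK} even for trivial $G$, such as $\bbE_n$-maps for finite $n$, or the negative of the universal bundle over $\bigsqcup_d\mathrm{BO}(d)$, which gives $\bigoplus_d\mathrm{MTO}(d)$.

Multiplying $B$ by the classifying space of the family of finite subgroups restricts the charts to those with finite stabilizers. Theorem~\ref{thm:B} then describes the cobordism of derived orbifolds presented as quotients by $G$. We do not let the group vary, and we make no claim about multiplicative norms.

\subsection{Relationship to other work}
The closest work is \cite{BK}, from which we take the form of the statements and the term \emph{Gysin sheaf}. We use none of its results. A correspondence in \cite{BK} carries a transfer class, which is a map of sheaves of $\rmM\varphi$-modules, so the Thom spectrum appears in the definition of the geometric side. Our correspondences carry no such class. We also use submersions with supports in place of derived manifolds. Announced work of Abouzaid and Bai on $\bbE_\infty$-structures, including derived orbifolds, is described in \cite[Introduction]{BK}.

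Our strategy is to treat the framed case first and to obtain the other Thom spectra by left Kan extension. It comes from the motivic work of Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY1,EHKSY2,Hoyois}, which builds on Voevodsky's framed correspondences. On the level of groups, related comparisons are due to Br\"ocker and Hook \cite{BH}, to Emerson and Meyer \cite{EM}, and, for orbifolds, to Pardon \cite{Pardon}. For finite $G$, the spectral Mackey functors of \cite{GuM,Barwick} give another description of $\Sp^G$ by transfers.

Brink and Lenz construct a symmetric monoidal equivariant Thom spectrum functor and compare it with point-set models \cite{BL}. Proposition~\ref{prop:H} is a relative form of theorems of Dugger \cite{Dugger} and Cnossen \cite[Theorem 4.4.16]{Cnossen}. Appendix~\ref{app} proves an equivariant version of part of a theorem of Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP}, whose set-valued case is due to Madsen and Weiss \cite{MW}.

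\subsection{Outline}
Section~\ref{sec:thom} characterizes the Thom spectrum functor in terms of $G$-manifolds. Section~\ref{sec:cor} constructs $\Cor$. Section~\ref{sec:gys} computes the values of $\Bord_\varphi$. Sheafification need not respect transfers, so this requires an argument. Section~\ref{sec:PT} proves the main theorems.

\subsection{Notation and terminology}
We follow \cite{HTT,HA} for $\infty$-categories.
\begin{itemize}
\item $\Sm$ is the category of Hausdorff, second countable smooth $G$-manifolds without boundary. Components may have different dimensions. A manifold has \emph{finite type} if it is the interior of a compact $G$-manifold with boundary.
\item Maps, subsets, bundles, connections and homotopies are equivariant. Representations are orthogonal and finite-dimensional.
\item $\Delta^n$ is the hyperplane $\sum x_i=1$ in $\bbR^{n+1}$, with trivial action.
\item Presheaves take values in $\Spc$ and are multiplied by Day convolution. Since $\Gys$ is stable, values in spectra would give the same $\infty$-category.
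\item Pullbacks of bundles and of maps to $K$ are often left implicit.
\end{itemize}

\section{Sheaves on $G$-manifolds and Thom spectra}\label{sec:thom}

\begin{recollection}\label{rec}
We use the following standard facts.
\begin{enumerate}
\item The functor $\Sigma^\infty:\Spc^G_*\to\Sp^G$ is initial among symmetric monoidal left adjoints which make all representation spheres invertible \cite[Corollary C.7]{GM}.
\item The orbits $G/H_+$ are compact, dualizable generators of $\Sp^G$. Up to tensoring with an invertible object, every map $\Sigma^kG/H_+\to\mathbb S$ comes from a based map $G/H_+\wedge S^W\to S^V$, for some representations $W$ and $V$ \cite{LMS}.
\item (Descent.) In an $\infty$-topos, each term of a Cartesian transformation of diagrams is a pullback of its colimit. Equivalently, the functor to $\mathrm{Pr^L}$ sending an object to its slice preserves colimits \cite[Theorem 6.1.3.9]{HTT}.
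\item A relatively compact open subset of a $G$-manifold embeds in a representation (Mostow--Palais; cf.\ \cite{Was}).
\end{enumerate}
\end{recollection}

\subsection{Sheaves with supports}

\begin{lem}\label{lem:ind}
Let $\mathscr C$ be a class of $G$-manifolds which contains $\varnothing$ and the orbits and is closed under homotopy equivalence. Suppose that it contains a union of open sets $U_0\cup U_1$ whenever it contains $U_0$, $U_1$ and $U_0\cap U_1$. Then $\mathscr C$ contains all manifolds of finite type. If $\mathscr C$ is also closed under increasing countable unions of open sets, it contains all $G$-manifolds.
\end{lem}

\begin{proof}
A manifold $X$ of finite type has a proper invariant function, bounded below, whose critical set is a finite union of nondegenerate orbits \cite[\S4]{Was}. After passing a critical orbit $O$, the open sublevel set is a union of two open sets. One is homotopy equivalent to the previous sublevel set, and the other to $O$. Their intersection is homotopy equivalent to a sphere bundle over $O$, which is a closed manifold of dimension less than $\dim X$. Induct on the dimension and on the number of critical orbits. An arbitrary $G$-manifold is exhausted by regular open sublevel sets of a proper invariant function.
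\end{proof}

Let $\Pi:\PShv(\Sm)\to\Spc^G$ be the left adjoint which sends a manifold to its homotopy type. We regard a $G$-space $B$ as the sheaf $B(X)=\Map_{\Spc^G}(X,B)$. Then
\begin{equation}\label{eq:Pi}
(\Pi P)^H\simeq\lvert P(G/H\times\Delta^\bullet)\rvert,
\end{equation}
because the natural map from right to left is an equivalence on representables and both sides preserve colimits. In particular $\Pi$ preserves finite products, and $\Pi B\simeq B$.

\begin{defin}
An object of $\Pair$ is a $G$-manifold $X$ with a closed subset $A$, called the \emph{support}. A morphism $(X,A)\to(Y,C)$ is a smooth map $g:X\to Y$ with $g^{-1}(C)\subset A$.

For a presheaf $P$ of $\bbE_\infty$-monoids on $\Sm$, put $\Pair_{/P}=\Pair\times_\Sm\Sm_{/P}$. We write its objects as $(X,A;\xi)$, where $\xi\in P(X)$ is the \emph{twist}, and we omit $A$ if $A=X$ and $\xi$ if $\xi=0$. The tensor product is
\begin{equation}
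(X,A;\xi)\otimes(Y,C;\eta)=(X\times Y,A\times C;\xi+\eta).
\end{equation}
\end{defin}

\begin{defin}
Let $\calH(P)\subset\PShv(\Pair_{/P})$ consist of the presheaves $F$ satisfying the following conditions.
\begin{enumerate}
\item[(S1)] For each $(X;\xi)$, the presheaf $O\mapsto F(O;\xi)$ on open subsets of $X$ is a sheaf.
\item[(S2)] $F$ inverts $(X';g^*\xi)\to(X;\xi)$ whenever $g$ is a homotopy equivalence.
\item[(S3)] $F(X,\varnothing;\xi)\simeq *$, and the canonical map
\begin{equation}\label{eq:loc}
F(X,A;\xi)\to F(X;\xi)\times_{F(X\setminus A;\xi)}F(X\setminus A,\varnothing;\xi)
\end{equation}
is an equivalence.
\end{enumerate}
\end{defin}

By second countability, (S1) is equivalent to descent for the empty cover, for covers by two open sets, and for increasing countable unions.

\begin{prop}\label{prop:H}
$\calH(P)$ is a symmetric monoidal localization of $\PShv(\Pair_{/P})$. There is a symmetric monoidal equivalence $\calH(P)\simeq(\Spc^G_{/\Pi P})_*$, natural in $P$, which sends $(X,A;\xi)$ to the cofiber of $(X\setminus A)_+\to X_+$.
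\end{prop}

\begin{proof}
Let $\mathscr L\subset\PShv(\Sm_{/P})=\PShv(\Sm)_{/P}$ be defined by (S1) and (S2). The symmetric monoidal functor $\Pi:\PShv(\Sm)_{/P}\to\Spc^G_{/\Pi P}$ has a right adjoint $R$, given by $(RB)(X;\xi)=\Map_{/\Pi P}(X,B)$. It lands in $\mathscr L$, since an open cover is a homotopy colimit on each fixed point set. It is conservative, since $P(G/H)\to(\Pi P)^H$ is surjective on components.

Let $F\in\mathscr L$ correspond to $P'\to P$. By (S2), the map $P'(G/H\times\Delta^\bullet)\to P(G/H\times\Delta^\bullet)$ is Cartesian. By descent and \eqref{eq:Pi}, the unit $F\to R\Pi F$ is an equivalence on orbits, and hence everywhere by Lemma~\ref{lem:ind}. Thus $\mathscr L\simeq\Spc^G_{/\Pi P}$, as a symmetric monoidal localization.

An object $F\in\calH(P)$ restricts to an object of $\mathscr L$, pointed by the maps $F(X,\varnothing;\xi)\to F(X;\xi)$. The map \eqref{eq:loc} is functorial in $(X,A;\xi)$, so it recovers $F$ from this pointed object. The same formula extends any pointed object of $\mathscr L$ to $\Pair_{/P}$. Therefore $\calH(P)\simeq\mathscr L_*$.

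Finally, $F(-\otimes y)$ lies in $\calH(P)$ whenever $F$ does. Indeed, (S1) and (S2) follow from (S3), and (S3) follows from descent for the cover of $(X\times Y)\setminus(A\times C)$ by $(X\setminus A)\times Y$ and $X\times(Y\setminus C)$. So the localization is symmetric monoidal. The functor $\mathscr L\to\calH(P)$ is symmetric monoidal and corresponds to $(-)_+$, which determines the tensor product on $\mathscr L_*$ \cite[Proposition 4.8.2.11]{HA}.
\end{proof}

\subsection{The Thom spectrum functor}
Let $\Vect$ be the sheaf of groupoids of vector bundles on $\Sm$, with direct sum. Define $K$ to be the group completion of $\Pi\Vect$, formed on each fixed point space.

Let $\Vect^\nabla$ be the sheaf of bundles with linear connection. The pullback of $\Vect^\nabla\to\Vect$ to any manifold has a section, onto which it deformation retracts by linear interpolation. Colimits of presheaves are universal, so $\Pi\Vect^\nabla\simeq\Pi\Vect$, and therefore $\calH(\Vect^\nabla)\simeq\calH(\Vect)$.

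\begin{prop}\label{prop:invert}
The functor $\calH(\Vect)\to\calH(K)$ is initial among symmetric monoidal left adjoints which make $(*;V)$ invertible for every representation $V$.
\end{prop}

\begin{proof}
Let $N$ be the free $\bbE_\infty$-monoid on the set of isomorphism classes of representations, with trivial $G$-action. Every representation of a closed subgroup is a summand of a representation of $G$. Hence $K$ is the pushout of $\bbE_\infty$-monoids $\Pi\Vect\sqcup_NN^{\rm gp}$, which is the realization of $\Pi\Vect\times N^\bullet\times N^{\rm gp}$.

The lax symmetric monoidal functor $B\mapsto\Spc^G_{/B}$ preserves colimits. In particular, $\Spc^G_{/B}\otimes\Spc_{/S}\simeq\Spc^G_{/B\times S}$ for every space $S$. It follows that
\begin{equation}
\Spc^G_{/K}\simeq\Spc^G_{/\Pi\Vect}\otimes_{\Spc_{/N}}\Spc_{/N^{\rm gp}}.
\end{equation}
Symmetric monoidal left adjoints out of $\Spc_{/N}$ are families of objects, and those out of $\Spc_{/N^{\rm gp}}$ are families of invertible objects. Pass to pointed objects and apply Proposition~\ref{prop:H}.
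\end{proof}

Consider the symmetric monoidal functor $\Pair_{/\Vect}\to\Pair$ sending $(X,A;E)$ to $(E,A)$, where $A$ lies in the zero section. The Thom spaces $E/(E\setminus A)$ satisfy the duals of (S1)--(S3), by excision and the homotopy invariance of vector bundles. We obtain a symmetric monoidal left adjoint $\Th:\calH(\Vect)\to\calH(*)=\Spc^G_*$.

\begin{defin}
The \emph{Thom spectrum functor} $\rmM:\calH(K)\to\Sp^G$ is the unique symmetric monoidal left adjoint extending $\Sigma^\infty\Th$. We put $\rmM\varphi=\rmM((B,\varphi)_+)$.
\end{defin}

By Proposition~\ref{prop:invert}, every symmetric monoidal left adjoint extending the Thom space functor agrees with $\rmM$. So this is the usual functor; cf.\ \cite{BL}, or \cite{ACB} for trivial $G$.

\section{Framed and structured correspondences}\label{sec:cor}

\subsection{Submersions with supports}
A \emph{connection} on a submersion $p:U\to X$ is a complement to $T_p$ in $TU$. Connections can be pulled back, composed and multiplied.

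\begin{defin}
The $(2,1)$-category $\Sub$ has the same objects as $\Pair$. A morphism $(X,A)\to(Y,C)$ is a span
\begin{equation}
X\xleftarrow{p}U\xrightarrow{f}Y,
\end{equation}
where $p$ is a submersion with connection, and the \emph{support} $Z=f^{-1}(C)$ is proper over $X$ and maps into $A$. We call $U$ the \emph{apex}. The $2$-morphisms are diffeomorphisms of apexes which preserve all the data. Composition is by fiber product, and the tensor product is the Cartesian product.
\end{defin}

The support of a composite is $Z\times_CZ'$, so composition is well defined. Graphs give a symmetric monoidal functor $\Pair\to\Sub$. The only role of connections is to provide splittings $T_{p''}\cong T_p\oplus T_{p'}$ for a composite with left leg $p''$. These splittings are associative and compatible with products.

\begin{construction}\label{con:cor}
Let $\mathscr A$ be a presheaf of symmetric monoidal $\infty$-categories on $\Sm$. Its Cartesian unstraightening is symmetric monoidal under the external product \cite{Ramzi}. Call a morphism in it \emph{backward} if it lies over a submersion, and \emph{forward} if it is Cartesian. Backward and forward morphisms can be pulled back along each other, and the external product preserves these pullbacks. The formation of span $\infty$-categories from such triples preserves products \cite[Theorem 2.18]{HHLN}. We therefore obtain a symmetric monoidal $\infty$-category $\mathrm{Span}(\mathscr A)$, natural in $\mathscr A$. A morphism $(X,a)\to(Y,a')$ in it is a span $(p,f)$, with $p$ a submersion, together with a morphism $f^*a'\to p^*a$. A similar device appears in \cite[\S4]{BK}.

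Now let $P$ be a presheaf of $\bbE_\infty$-monoids under $\Vect$. The bar construction $[n]\mapsto\Vect(U)^n\times P(U)$ is a Segal space. It is complete, because $0$ is the only invertible bundle and has no automorphisms. It defines a presheaf $P\quot\Vect$ of symmetric monoidal $\infty$-categories, in which a morphism $\eta\to\xi$ is a bundle $T$ together with a path $T+\eta\simeq\xi$.

In particular, $\mathrm{Span}(*\quot\Vect)$ is the $(2,1)$-category of spans with a vector bundle on the apex, where composition takes direct sums. By the splittings above, $(p,f)\mapsto(p,f,T_p)$ is a symmetric monoidal functor from $\Sub$ to this $(2,1)$-category. Define
\begin{equation}
\Cor^P=\Sub\times_{\mathrm{Span}(*\quot\Vect)}\mathrm{Span}(P\quot\Vect),\qquad\Cor=\Cor^K.
\end{equation}
\end{construction}

Thus a morphism $(X,A;\xi)\to(Y,C;\eta)$ in $\Cor$ is a morphism $(p,f)$ in $\Sub$ together with a \emph{framing}, that is, a path
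\begin{equation}
T_p+f^*\eta\simeq p^*\xi\quad\text{in }K(U).
\end{equation}
Graphs give an essentially surjective symmetric monoidal functor $\gamma:\Pair_{/K}\to\Cor$, which we usually suppress. The objects $(*;\zeta)$ are invertible. Disjoint union is both a product and a coproduct, so $\Cor$ is semiadditive. We write $h$ for its Yoneda embedding.

\subsection{Concordances and Thom correspondences}
A \emph{concordance} between morphisms $x\to y$ is a morphism $x\otimes\bbR\to y$ which restricts to them at $0$ and $1$. We call two morphisms \emph{concordant} if a chain of concordances joins them.

\begin{lem}\label{lem:shrink}
Changing the connection, or shrinking the apex $U$ to an open neighborhood $U'$ of the support, gives a concordant morphism.
\end{lem}

\begin{proof}
For the first claim, interpolate linearly. For the second, use the apex $(U'\times\bbR)\cup(U\times(-\infty,\frac12))$ over $X\times\bbR$.
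\end{proof}

Let $E\to X$ be a vector bundle with connection. Its \emph{Thom correspondence}
\begin{equation}
\sigma_E:(X,A;E+\zeta)\to(E,A;\zeta)
\end{equation}
is the span $X\leftarrow E=E$, framed by $T_p\cong E$. A composite of two Thom correspondences is the Thom correspondence of the direct sum. For a representation $V$, we reserve the notation
\begin{equation}
T^V=(V,\{0\};-V),\qquad\sigma_V:\unit\to T^V.
\end{equation}
Up to concordance, the Thom correspondence of the trivial bundle $X\times V$ is the tensor product of $\sigma_V$ with an object.

\begin{lem}\label{lem:natural}
The correspondences $\sigma_E:(X,A;E)\to(E,A)$ form a symmetric monoidal natural transformation between functors $\Pair_{/\Vect^\nabla}\to\Cor$.
\end{lem}

\begin{proof}
Both functors factor through the $(2,1)$-category $\Cor^{\Vect}$, so we may work there. For a morphism lying over $g:X'\to X$, both composites in the naturality square are the span $X'\leftarrow g^*E\to E$, with the pulled back connection and the tautological framing. Likewise $\sigma_E\otimes\sigma_{E'}$ is $\sigma_{E\times E'}$. The required $2$-morphisms are the canonical isomorphisms between iterated pullbacks and products, and hence are coherent.
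\end{proof}

\begin{lem}\label{lem:rotate}
\begin{enumerate}
\item There is $\bar\sigma:\unit\to T^\bbR$ such that $\sigma_\bbR+\bar\sigma$ is concordant to $0$.
\item Let $D\subset V$ be $\{0\}$ or the closed unit ball, and put $T_D=(V,D;-V)$. Define $\sigma_D:\unit\to T_D$ by the same data as $\sigma_V$, and let $r:T_D\to T^V$ be the graph of the identity. Then $T_D\otimes\sigma_V$ is concordant to $(\sigma_D\otimes T^V)\circ r\circ u$ for some automorphism $u$ of $T_D$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the apex $\bbR^2\to\bbR$, $(\lambda,t)\mapsto\lambda$, with $f=t^2-1+2\lambda$ and the framing of $\sigma_\bbR$. At $\lambda=1$ the support is empty. At $\lambda=0$, shrink the apex to $\{t\ne0\}$. On $\{t>0\}$ the map $f$ is an increasing diffeomorphism onto a neighborhood of $0$, so this summand is concordant to $\sigma_\bbR$.

For (2), both $T_D\otimes\sigma_V$ and $(\sigma_D\otimes T^V)\circ r$ have apex $V\times V$ with $p(x,v)=x$. Their right legs are $(x,v)$ and $(v,x)$, respectively. Consider
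\begin{equation}
f_\theta(x,v)=(x\cos\theta-v\sin\theta,\ x\sin\theta+v\cos\theta).
\end{equation}
The preimage of $D\times\{0\}$ is $\{(d\cos\theta,-d\sin\theta):d\in D\}$. It is proper over $V\times\bbR$ and lies over $D\times\bbR$. So $f_\theta$ defines a concordance from $T_D\otimes\sigma_V$ to a morphism with right leg $(-v,x)$. Reparametrizing the apex by $v\mapsto-v$ turns this leg into $(v,x)$. Since the apex is contractible, the two framings now differ by a loop in $K(*)$. That loop is an automorphism of $\unit$, and it gives $u$.
\end{proof}

\subsection{Structured correspondences}
A structure $\varphi:B\to K$ is a presheaf on $\Sm_{/K}$. Let $h_\varphi\in\PShv(\Cor)$ be its left Kan extension along $\gamma$, and put $h_\varphi(y)=h(y)\otimes h_\varphi$. The functor $\varphi\mapsto h_\varphi$ is lax symmetric monoidal. Indeed, the inclusion $\Spc^G_{/K}\to\PShv(\Sm_{/K})$ is right adjoint to a symmetric monoidal functor, and $\gamma_!$ is symmetric monoidal. The structure $0:*\to K$ gives back $h(y)$.

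\begin{lem}\label{lem:moduli}
Let $x=(X,A;\xi)$ and $y=(Y,C;\eta)$. Then $h_\varphi(y)(x)$ is the space of morphisms $(p,f)$ in $\Sub$ equipped with $b\in B(U)$ and a path
\begin{equation}
T_p+f^*\eta+\varphi b\simeq p^*\xi.
\end{equation}
Moreover, $(g:X'\to X)\mapsto h_\varphi(y)(X',g^{-1}A;g^*\xi)$ is a sheaf on $\Sm_{/X}$.
\end{lem}

\begin{proof}
For $y'\in\Sm_{/K}$, the fiber of $\Cor(x,y\otimes y')$ over $(p,f)$ is the space of maps $(U;p^*\xi-T_p-f^*\eta)\to y'$. Writing $(B,\varphi)$ as a colimit of such $y'$ gives the first claim.

Submersions with connection glue over open covers of the base, and the result is again Hausdorff and second countable. The conditions on the support are local on the base. Since $B$ and $K$ are sheaves, the second claim follows.
\end{proof}

In particular, $h_\varphi(T^V)(X;\xi)$ is the space of charts from the introduction, and the multiplication is the Cartesian product of charts.

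\begin{rem}
Let $Z\to X$ be a proper map which lifts to an embedding in $X\times W$, with normal bundle $N$ a summand of $Z\times V$. This holds, for example, if $Z$ is compact. Then the composite $Z\times V\to N\subset X\times W\to X$ is a submersion. Together with the projection to $V$, it is a chart with zero locus $Z$ and with $T_p-V=TZ-TX$. This is how Quillen's Gysin maps arise here.
\end{rem}

\section{Gysin sheaves}\label{sec:gys}

\subsection{Gysin sheaves and finitary presheaves}

\begin{defin}\label{def:gys}
A \emph{Gysin sheaf} is a presheaf $F$ on $\Cor$ such that $\gamma^*F\in\calH(K)$ and the following condition holds.
\begin{enumerate}
\item[(T)] $F(x\otimes T^V)\to F(x)$ is an equivalence for all $x$ and $V$.
\end{enumerate}
A presheaf $F$ on $\Cor$ is \emph{finitary} if it satisfies (T) and the following conditions.
\begin{enumerate}
\item[(F1)] $F(\varnothing)\simeq*$, and for each $(X,A;\xi)$, the presheaf $O\mapsto F(O,A\cap O;\xi)$ satisfies descent for covers by two open sets.
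\item[(F2)] $F(x)\to F(x\otimes\bbR)$ is an equivalence for all $x$.
\end{enumerate}
We write $\Gys$ and $\Gys^f$ for the resulting full subcategories, and $L$ and $L^f$ for the localization functors. We put $\Bord_\varphi=Lh_\varphi$.
\end{defin}

Both subcategories are closed under $F\mapsto F(-\otimes y)$, so both localizations are symmetric monoidal. Finitary presheaves are closed under filtered colimits, so each $L^fh(x)$ is compact in $\Gys^f$. A presheaf satisfying (F1) preserves finite products, and therefore takes values in $\bbE_\infty$-monoids. A presheaf satisfying (F2) inverts homotopy equivalences of pairs with arbitrary twists, because every twist on $X\times\bbR$ is pulled back from $X$.

\begin{lem}\label{lem:fat}
Let $F$ satisfy {\rm(F1)} and {\rm(F2)}. Then $F(X,\varnothing;\xi)\simeq*$. The map \eqref{eq:loc} is an equivalence if $A=\{\lambda\le c\}$ for a regular value $c$ of an invariant function $\lambda$. In particular,
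\begin{equation}\label{eq:loop}
F\big(x\otimes(\bbR,[-1,1])\big)\simeq\Omega F(x),
\end{equation}
naturally in $F$ and $x$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shrink}, the identity of $(X,\varnothing;\xi)$ is concordant to a morphism which factors through $\varnothing$. This proves the first claim.

For the second, we suppress $\xi$. Cover $X$ by the interior of $A$ and by the union $O$ of $X\setminus A$ with an open collar of $\partial A$. The supports $X$ and $A$ agree on the interior of $A$. Applying (F1) to both supports therefore gives
\begin{equation}
F(X,A)\simeq F(X)\times_{F(O)}F(O,A\cap O).
\end{equation}
Pushing outward along the collar shows that $X\setminus A\to O$ and $(X\setminus A,\varnothing)\to(O,A\cap O)$ are homotopy equivalences of pairs. This proves the second claim. Applying it to $F(x\otimes-)$ identifies the left side of \eqref{eq:loop} with the fiber of the diagonal $F(x)\to F(x)^2$.
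\end{proof}

An \emph{exhaustion} of $y=(Y,C;\eta)$ is a sequence $y_n=(Y_n,C_n\cap Y_n;\eta)$, where the open sets $Y_n$ increase to $Y$ and the closed sets $C_n\subset Y$ decrease to $C$.

\begin{lem}\label{lem:cont}
A presheaf $F$ is a Gysin sheaf if and only if it is finitary and $F(y)\simeq\lim F(y_n)$ for every exhaustion.
\end{lem}

\begin{proof}
For a Gysin sheaf, these properties follow from (S1)--(S3), since the open sets $Y_n\setminus C_n$ increase to $Y\setminus C$. Conversely, the stated properties give (S1) and (S2). For (S3), choose an invariant smooth function $\lambda\ge0$ with zero set $A$, and regular values $c_n$ decreasing to $0$. Then \eqref{eq:loc} is the limit of the corresponding maps for the supports $\{\lambda\le c_n\}$, and Lemma~\ref{lem:fat} applies to these.
\end{proof}

\begin{lem}\label{lem:stable}
$\Gys^f$ and $\Gys$ are stable, and in both of them $\Sigma\unit\simeq(*;\bbR)$.
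\end{lem}

\begin{proof}
Both are pointed, because $\varnothing$ is a zero object of $\Cor$. By \eqref{eq:loop}, $\Sigma\unit$ is represented by $(\bbR,D)$ with $D=[-1,1]$. Apply Lemma~\ref{lem:rotate}(2) with $V=\bbR$. Since $T_D\otimes\sigma_V$ is invertible in $\Gys^f$, the morphism $r$ has a left inverse. Since $r\sigma_D=\sigma_V$, it also has a right inverse. Hence $\sigma_D$ is invertible, and $\Sigma\unit\simeq(*;\bbR)$ is an invertible object.
\end{proof}

\subsection{Gysin sheaves and cobordism}
For a presheaf $F$ on $\Cor$, put $\rmH F(x)=\lvert F(x\otimes\Delta^\bullet)\rvert$. This is the Morel--Suslin--Voevodsky construction: $F\to\rmH F$ is the localization onto the presheaves satisfying (F2). The set $\pi_0\rmH F(x)$ is $\pi_0F(x)$ modulo concordance.

Fix a sequence $W_1,W_2,\dots$ in which every representation occurs infinitely often, up to isomorphism. Define
\begin{equation}\label{eq:Q}
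\Omega_\varphi(x,y)=\colim_n\rmH F_n(x),\qquad F_n=h_\varphi(y\otimes T^{W_1}\otimes\dots\otimes T^{W_n}),
\end{equation}
with transition maps induced by the $\sigma_{W_n}$. For $x=(X;\xi)$ and $y=\unit$, this is the space $\Omega_\varphi(X;\xi)$ of the introduction.

\begin{prop}\label{prop:Q}
$L^fh_\varphi(y)\simeq\Omega_\varphi(-,y)$.
\end{prop}

\begin{proof}
Write $Q=\Omega_\varphi(-,y)$. Since $L^f$ is symmetric monoidal, it inverts $h_\varphi(y)\to Q$. So it suffices to show that $Q$ is finitary. Each $\rmH F_n$ satisfies (F2), and it satisfies (F1) by Lemma~\ref{lem:moduli} and Proposition~\ref{prop:MV}. Both conditions pass to the colimit. It remains to prove (T).

Put $T=T^V$ and $\sigma=\sigma_V$. For $a\in\pi_0\rmH F_n(x)$, write $\sigma_*a=a\otimes\sigma\in\pi_0\rmH(F_n\otimes T)(x)$. Since $V$ occurs infinitely often, some transition map $F_n\to F_m$ factors through $\sigma_*$. Taking $V=\bbR$ and using Lemma~\ref{lem:rotate}(1), we see that the monoids $\pi_0Q(x)$ are groups. By \eqref{eq:loop}, it now suffices to prove that
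\begin{equation}
\sigma^*:\pi_0Q(x\otimes T)\to\pi_0Q(x)
\end{equation}
is bijective for every $x$.

It is surjective because $\sigma^*(a\otimes T)=\sigma_*a$. For injectivity, let $a,a'\in\pi_0\rmH F_n(x\otimes T)$ satisfy $\sigma^*a=\sigma^*a'$. Then $a\otimes T$ and $a'\otimes T$ have the same restriction along $x\otimes\sigma\otimes T$. By Lemma~\ref{lem:rotate}(2) with $D=\{0\}$, they also have the same restriction along $x\otimes T\otimes\sigma$. This says that $\sigma_*a=\sigma_*a'$, so $a$ and $a'$ agree in the colimit.
\end{proof}

To pass from $L^f$ to $L$, we study exhaustions of the target.

\begin{lem}\label{lem:exhaust}
Let $x=(X;\xi)$ with $X$ compact, and let $(y_n)$ be an exhaustion of $y$. Then $\colim_n\pi_0\rmH h(y_n)(x)\to\pi_0\rmH h(y)(x)$ is bijective.
\end{lem}

\begin{proof}
We construct an inverse. A morphism $c=(p,f):x\to y$ has compact support $Z$. Choose a relatively compact open neighborhood $U'$ of $Z$. For large $n$, the map $f$ sends the closure of $U'$ into $Y_n$, and sends its frontier into the complement of $C_n$. Then $U'\cap f^{-1}(C_n)$ is compact, so $c|_{U'}$ is a morphism $x\to y_n$. These compact sets decrease to $Z$, so they eventually lie in any given neighborhood of $Z$. By Lemma~\ref{lem:shrink}, the class of $c|_{U'}$ in the colimit does not depend on $U'$.

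Given a concordance, choose $U'$ relatively compact and containing the part of the support over $X\times[0,1]$. Choose $n$ as before, using only the part of the frontier over $X\times[0,1]$. Pulling back along a smooth map $\bbR\to[0,1]$ which fixes $0$ and $1$ gives a concordance with target $y_n$. So $c\mapsto c|_{U'}$ is well defined on concordance classes. It is a two-sided inverse by Lemma~\ref{lem:shrink}.
\end{proof}

\begin{thm}\label{thm:values}
Let $x=(X;\xi)$ with $X$ of finite type. For every $F\in\Gys^f$, the map $F(x)\to LF(x)$ is an equivalence. In particular, $Lh(x)$ is compact in $\Gys$, and
\begin{equation}
\big(Lh_\varphi(y)\big)(x)\simeq\Omega_\varphi(x,y).
\end{equation}
\end{thm}

\begin{proof}
First let $X$ be compact. Let $e_x:\Gys^f\to\Sp$ be the mapping spectrum out of $L^fh(x)$. It preserves colimits, since $\Gys^f$ is stable and $L^fh(x)$ is compact. By Lemma~\ref{lem:stable}, $\pi_ke_x(F)=\pi_0F(X;\xi+k)$ for all $k\in\mathbb Z$.

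Let $(y_n)$ be an exhaustion of $y$. Then $(y_n\otimes T^V)$ is an exhaustion of $y\otimes T^V$. So Proposition~\ref{prop:Q} and Lemma~\ref{lem:exhaust} show that $e_x$ inverts
\begin{equation}
\colim_nL^fh(y_n)\to L^fh(y).
\end{equation}
By Lemma~\ref{lem:cont}, these maps generate the $L$-equivalences in $\Gys^f$ as a strongly saturated class. Hence $e_x$ inverts $F\to LF$.

The case of finite type follows from Lemma~\ref{lem:ind}, since $F$ and $LF$ are both finitary. A filtered colimit in $\Gys$ is obtained by applying $L$ to the pointwise colimit, which is finitary. This gives compactness. The last formula follows from Proposition~\ref{prop:Q}.
\end{proof}

\section{The equivariant Pontryagin-Thom isomorphism}\label{sec:PT}

\subsection{The comparison functor}
By Definition~\ref{def:gys}, the functor $L\gamma_!$ descends to a symmetric monoidal left adjoint $\Gamma:\calH(K)\to\Gys$. Let $\Gamma_0$ be its restriction to $\calH(*)=\Spc^G_*$. By (T),
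\begin{equation}
\Gamma_0(S^V)\simeq Lh(V,\{0\})\simeq Lh(*;V),
\end{equation}
and this object is invertible. By Recollection~\ref{rec}(1), $\Gamma_0$ extends uniquely to a symmetric monoidal left adjoint $\Phi:\Sp^G\to\Gys$.

\begin{prop}\label{prop:J}
There is a symmetric monoidal equivalence $\Gamma\simeq\Phi\circ\rmM$ which is given by $\sigma_E$ on each object $(X,A;E)$ with $E$ a vector bundle.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:natural}, the $\sigma_E$ define a symmetric monoidal transformation from $\Gamma$ to $\Gamma_0\Th$, as left adjoints on $\calH(\Vect^\nabla)$. By Proposition~\ref{prop:invert}, it is enough to show that this transformation is an equivalence. We may check this on the generators $(X;E)$ with $X$ an orbit.

Choose $E'$ with $E\oplus E'$ trivial, and consider the Thom correspondences
\begin{equation}
(X;E)\to(E,X)\to(E\oplus E',X;-E')\to(E\oplus E'\oplus E,X;-E'-E).
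\end{equation}
Each composite of two consecutive arrows is the Thom correspondence of a trivial bundle, and so is inverted by (T). Hence all three arrows are inverted.
\end{proof}

\subsection{Collapse maps}
Let $x=(X;\xi)$, with $X$ compact and $\xi\in K(*)$. Let $c\in h_\varphi(y)(x)$ have span $(p,f)$ and support $Z$.

\begin{construction}\label{con:collapse}
After shrinking the apex $U$, choose an embedding $e:U\to X\times W$ over $X$, using Recollection~\ref{rec}(4). Let $N$ be its normal bundle, so that $T_p\oplus N\cong W$. The span $X\leftarrow U=U$ with this framing is a morphism
\begin{equation}
t_e:(X;W)\to(U,Z;N).
\end{equation}
Write $\xi\simeq W+\zeta$, which is a contractible choice. Since $K(U)$ is grouplike, we can cancel $T_p$ from the path in Lemma~\ref{lem:moduli}. This gives a path $f^*\eta+\varphi b\simeq N+\zeta$, and hence a morphism
\begin{equation}
\bar f:(U,Z;N+\zeta)\to y\otimes(B,\varphi)_+\quad\text{in }\calH(K).
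\end{equation}
By construction, $c$ is the restriction along $t_e\otimes(*;\zeta)$ of the graph of $\bar f$.

Choose a tubular neighborhood $j:N\to X\times W$ over $X$, and a closed ball $D\subset W$ around $0$ with $e(Z)\subset X\times D$. The zigzag of pairs
\begin{equation}\label{eq:zigzag}
(X\times W,X\times\{0\})\xleftarrow{\sim}(X\times W,X\times D)\to(X\times W,e(Z))\xleftarrow[\ j\ ]{\sim}(N,Z)
\end{equation}
defines a map $\col_e:X_+\wedge S^W\to N/(N\setminus Z)$ in $\Spc^G_*$. The \emph{Pontryagin-Thom collapse} of $c$ is
\begin{equation}
\PT(c)=\rmM(\bar f)\circ(\col_e\otimes S^\zeta):X^\xi\to\rmM(y)\otimes\rmM\varphi.
\end{equation}
\end{construction}

\begin{lem}\label{lem:collapse}
The homotopy class of $\PT(c)$ depends only on the concordance class of $c$. Under Proposition~\ref{prop:J}, $\Phi(\PT(c))$ is the image of $c$ in $\pi_0(Lh_\varphi(y))(x)$.
\end{lem}

\begin{proof}
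Shrinking $U$ or enlarging $D$ does not change $\PT(c)$. Neither does composing $e$ with an inclusion $W\subset W\oplus W'$: this replaces $\col_e$ by $\col_e\wedge S^{W'}$ and $\zeta$ by $\zeta-W'$, and $\rmM$ is symmetric monoidal.

Next, Construction~\ref{con:collapse} applies verbatim over $X\times\bbR$, provided that the embedded support is bounded in the $W$-direction. It commutes with restriction to $X\times\{0\}$ and $X\times\{1\}$. So the two ends of such an embedded concordance have homotopic collapses.

Two embeddings with components $\iota:U\to W$ and $\iota':U\to W'$ are joined by the embedded concordance $(\iota\cos\theta,\iota'\sin\theta)$, and tubular neighborhoods are unique up to isotopy. Hence $\PT(c)$ is independent of all choices. Given any concordance, embed a relatively compact neighborhood of its support over $X\times[0,1]$, and pull back along a map $\bbR\to[0,1]$ fixing $0$ and $1$. The result is an embedded concordance as above, which proves the first claim.

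For the second claim, the factorization of $c$ reduces us to the identity
\begin{equation}\label{eq:col}
\Gamma_0(\col_e)\circ\sigma_{X\times W}\simeq\sigma_N\circ t_e.
\end{equation}
The span $X\leftarrow X\times W=X\times W$ defines a morphism from $(X;W)$ to the second term of \eqref{eq:zigzag}. Its image in the first term is $\sigma_{X\times W}$. By Lemma~\ref{lem:shrink}, its image in the third term is concordant to the span with apex $N$ and right leg $j$, framed by the derivative of $j$. This span is also that of $j\circ\sigma_N\circ t_e$. The two framings agree on the zero section of $N$, so they are homotopic. This proves \eqref{eq:col}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
$\Gys$ is stable by Lemma~\ref{lem:stable}. By Proposition~\ref{prop:J}, $\Phi\rmM(y)\simeq Lh(y)$ for every $y$, so the image of $\Phi$ generates $\Gys$ under colimits. By Theorem~\ref{thm:values}, $\Phi$ sends the orbits to compact objects. It therefore suffices to show that $\Phi$ is fully faithful on compact objects. These are dualizable and $\Phi$ is symmetric monoidal, so we need only show that
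\begin{equation}\label{eq:goal}
\Phi:[\Sigma^kX_+,\mathbb S]\to[\Phi(\Sigma^kX_+),\unit]
\end{equation}
is bijective for every orbit $X$ and every $k\in\mathbb Z$. We use the structure $0:*\to K$ throughout.

By Theorem~\ref{thm:values}, an element of the target has the form $\sigma_V^{-1}\circ c$ for a morphism $c:(X;k)\to T^V$ in $\Cor$. Both $c$ and $\sigma_V$ are in the image of $\Phi$ by Lemma~\ref{lem:collapse}, and $\PT(\sigma_V)$ is the canonical equivalence $\mathbb S\simeq S^V\otimes S^{-V}$. So \eqref{eq:goal} is surjective.

For injectivity, Recollection~\ref{rec}(2) lets us start from a based map $g:X_+\wedge S^W\to S^V$ with $\Phi(\Sigma^\infty g)=0$. We may assume that $g$ is smooth on $U=g^{-1}(V)\subset X\times W$. The span $X\leftarrow U\xrightarrow{g}V$, framed by $T_p=W$, is a morphism
\begin{equation}
c_g:(X;W)\to(V,\{0\}).
\end{equation}
Take $e$ to be the inclusion, so that $N=0$ and $\zeta=0$. Then \eqref{eq:zigzag} shows that $\PT(c_g)=\Sigma^\infty g$. By Lemma~\ref{lem:collapse}, $c_g$ vanishes in $\Gys$.

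By Theorem~\ref{thm:values} and \eqref{eq:Q}, there is a representation $V'$ such that $c_g\otimes\sigma_{V'}$ is concordant to the empty correspondence. Tensoring with $(*;V')$ shows that the same is true of $c_{g\wedge S^{V'}}$. By Lemma~\ref{lem:collapse}, $\Sigma^\infty(g\wedge S^{V'})=0$, and hence $\Sigma^\infty g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The functor $L\gamma_!$ on $\PShv(\Sm_{/K})$ factors through the symmetric monoidal localization $\Spc^G_{/K}$. The lax symmetric monoidal functor $\varphi\mapsto Lh_\varphi$ is therefore $\varphi\mapsto\Gamma((B,\varphi)_+)$. Proposition~\ref{prop:J} identifies it with $\varphi\mapsto\Phi(\rmM\varphi)$, and this defines $\PT_\varphi$.

Part (1) follows from Theorems~\ref{thm:values} and \ref{thm:A}. Part (2) is Lemma~\ref{lem:collapse} with $y=T^V$. Part (3) holds because maps of $\mathcal O$-algebras $B\to K$ are the $\mathcal O$-algebras in $\Spc^G_{/K}$.
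\end{proof}

\begin{defin}
Let $\varphi$ be a map of $\bbE_n$-monoids, so that $h_\varphi$ is an $\bbE_n$-algebra in $\PShv(\Cor)$. Let $\Cor_\varphi$ be the full subcategory of $\LMod_{h_\varphi}(\PShv(\Cor))$ spanned by the free modules on representables. Its mapping spaces are the spaces of $\varphi$-structured correspondences of Lemma~\ref{lem:moduli}. Let $\Gys_\varphi$ consist of the presheaves on $\Cor_\varphi$ which restrict to Gysin sheaves on $\Cor$.

For $n=\infty$, put $\Gys^f_\varphi=\LMod_{L^fh_\varphi}(\Gys^f)$. Let $\Kur_\varphi$ be its full subcategory spanned by the free modules on the objects $(X;\xi)$. By Proposition~\ref{prop:Q}, the mapping spaces of $\Kur_\varphi$ are the spaces $\Omega_\varphi(x,y)$.
\end{defin}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Left modules over an $\bbE_n$-algebra form an $\bbE_{n-1}$-monoidal $\infty$-category \cite[Corollary 5.1.2.6]{HA}, and $\Cor_\varphi$ is closed under the tensor product. The objects of $\Cor_\varphi$ corepresent a jointly conservative family of colimit-preserving functors. Hence
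\begin{equation}
\PShv(\Cor_\varphi)\simeq\LMod_{h_\varphi}(\PShv(\Cor))
\end{equation}
as $\bbE_{n-1}$-monoidal $\infty$-categories. This identifies $\Gys_\varphi$ with the modules whose underlying presheaf is $L$-local. Since $L$ is a symmetric monoidal localization, these form the monoidal localization $\LMod_{\Bord_\varphi}(\Gys)$. Now apply Theorems~\ref{thm:A} and \ref{thm:B}.

(2) Let $\mathscr K\subset\PShv(\Kur_\varphi)$ consist of the presheaves which satisfy descent for the empty cover and for covers by two open sets. This is a pointed symmetric monoidal localization. It contains the representables, which are compact in it. The inclusion of $\Kur_\varphi$ extends to a symmetric monoidal left adjoint $u:\mathscr K\to\Gys^f_\varphi$.

Cover the circle by two arcs. This shows that the cofiber of $*\to S^1$ is $\Sigma\unit$, both in $\mathscr K$ and in $\Gys^f_\varphi$. In $\Gys^f_\varphi$ the map splits, so Lemma~\ref{lem:stable} gives an equivalence $S^1\simeq*\sqcup(*;\bbR)$ under $*$. This equivalence lies in $\Kur_\varphi$, so $\Sigma\unit\simeq(*;\bbR)$ in $\mathscr K$ as well. Hence $\mathscr K$ is stable, and its representables are closed under shifts. The functor $u$ is fully faithful on these compact generators and keeps them compact, so it is fully faithful.

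Now $\Shv(\Kur_\varphi)$ is the symmetric monoidal localization of $\mathscr K$ at the maps $\colim(Y_n;\eta)\to(Y;\eta)$ given by increasing unions. The functor $u$ sends these to $L$-equivalences. So, by Theorem~\ref{thm:values}, the mapping spectrum out of a twisted orbit $(G/H;\xi)$ inverts them. The twisted orbits are therefore compact in $\Shv(\Kur_\varphi)$, and have the same mapping spectra there as in $\Gys^f_\varphi$ and $\Gys_\varphi$. By Lemma~\ref{lem:ind} and (S3), they generate both $\Shv(\Kur_\varphi)$ and $\Gys_\varphi$. Thus $Lu$ induces an equivalence $\Shv(\Kur_\varphi)\simeq\Gys_\varphi$.
\end{proof}

\appendix
\section{Concordance and the Mayer-Vietoris property}\label{app}

For a presheaf $\mathscr A$ on manifolds with trivial action, write $\lvert\mathscr A\rvert=\lvert\mathscr A(\Delta^\bullet)\rvert$. This functor preserves colimits and finite products, and it sends smoothly homotopic maps to homotopic maps. We will use that a pushout of sheaves of sets along a monomorphism, formed in sheaves of spaces, is again a sheaf of sets. Maps between such pushouts can therefore be specified by formulas, with no further coherence data.

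\begin{lem}\label{lem:path}
Let $\mathscr A$ be a sheaf of spaces on manifolds, and let $\mathscr A^\bbR\to\mathscr A^2$ be evaluation at $0$ and $1$. For every map $\mathscr B\to\mathscr A^2$,
\begin{equation}
\lvert\mathscr B\times_{\mathscr A^2}\mathscr A^\bbR\rvert\simeq\lvert\mathscr B\rvert\times_{\lvert\mathscr A\rvert^2}\lvert\mathscr A^\bbR\rvert.
\end{equation}
\end{lem}

\begin{proof}
For a Euclidean space $T$ and a map $T\to\mathscr A^2$, put $\mathscr P_T=T\times_{\mathscr A^2}\mathscr A^\bbR$. We claim that the inclusion $\mathscr P_0\to\mathscr P_T$ of the fiber over the origin is a smooth homotopy equivalence.

A section of $\mathscr P_T$ over a manifold $S$ consists of a map $t:S\to T$ and an extension of $T\sqcup T\to\mathscr A$ to the sheaf of sets
\begin{equation}
C_t=T\sqcup_{S\times\{0\}}(S\times\bbR)\sqcup_{S\times\{1\}}T.
\end{equation}
Choose smooth functions $\rho,\chi:\bbR\to\bbR$ such that $\rho=0$ on $(-\infty,\frac25)$, $\rho=1$ on $(\frac35,\infty)$, $\chi=0$ on $(\frac15,\frac45)$, and $\chi(0)=\chi(1)=1$. For $s:S\to\bbR$, define a map $C_{(1-s)t}\to C_t$ under $T\sqcup T$ by
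\begin{equation}
(z,v)\mapsto\begin{cases}
(1-s(z)\chi(v))\,t(z)\ \text{in the first }T, & v<\frac25,\\
(z,\rho(v)), & \frac15<v<\frac45,\\
(1-s(z)\chi(v))\,t(z)\ \text{in the second }T, & v>\frac35.
\end{cases}
\end{equation}
These formulas agree on overlaps and are natural in $(S,t,s)$. Precomposition therefore gives a homotopy $\mathscr P_T\times\bbR\to\mathscr P_T$. At $s=1$ it lands in $\mathscr P_0$. At $s=0$ it is reparametrization by $\rho$, which is homotopic to the identity by linear interpolation between $\rho$ and $\id_\bbR$. Both homotopies preserve the subsheaf $\mathscr P_0$. This proves the claim.

Any point can serve as the origin. So the functor $T\mapsto\lvert\mathscr P_T\rvert$ inverts every map of Euclidean spaces over $\mathscr A^2$. Restrict all presheaves to Euclidean spaces, and write $\mathscr B$ as a colimit of representables $T$. Then
\begin{equation}
\lvert\mathscr B\times_{\mathscr A^2}\mathscr A^\bbR\rvert\simeq\colim_{T\to\mathscr B}\lvert\mathscr P_T\rvert,\qquad\lvert\mathscr B\rvert\simeq\colim_{T\to\mathscr B}*.
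\end{equation}
By descent, the map between these colimits has fibers $\lvert\mathscr P_T\rvert$. The same holds for $\mathscr B=\mathscr A^2$, and comparing fibers proves the lemma.
\end{proof}

\begin{prop}\label{prop:MV}
Let $X$ be a $G$-manifold, let $F$ be a sheaf of spaces on $\Sm_{/X}$, and put $\rmH F(O)=\lvert F(O\times\Delta^\bullet)\rvert$. For an open cover $X=U_0\cup U_1$ with intersection $U_{01}$, the map
\begin{equation}
\rmH F(X)\to\rmH F(U_0)\times_{\rmH F(U_{01})}\rmH F(U_1)
\end{equation}
is an equivalence.
\end{prop}

\begin{proof}
Consider the sheaf of sets on $\Sm_{/X}$ given by
\begin{equation}
C=U_0\sqcup_{U_{01}\times\{0\}}(U_{01}\times\bbR)\sqcup_{U_{01}\times\{1\}}U_1.
\end{equation}
Choose an invariant function $\lambda$ which is $0$ near $X\setminus U_1$ and $1$ near $X\setminus U_0$. Then $x\mapsto(x,\lambda(x))$ extends to a section of $C\to X$. The homotopy $(x,v)\mapsto(x,(1-s)v+s\lambda(x))$ extends over $U_0$ and $U_1$. Hence $C\to X$ is a smooth homotopy equivalence over $X$, and
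\begin{equation}
\rmH F(X)\simeq\lvert F(C\times-)\rvert,
\end{equation}
where $F$ is extended to sheaves by sending colimits to limits.

Put $\mathscr A=F(U_{01}\times-)$ and $\mathscr B=F(U_0\times-)\times F(U_1\times-)$. Then $F(C\times-)=\mathscr B\times_{\mathscr A^2}\mathscr A^\bbR$. The inclusion of constant paths $\mathscr A\to\mathscr A^\bbR$ is a smooth homotopy equivalence, so the result follows from Lemma~\ref{lem:path}.
\end{proof}

\end{document}
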